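\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}

\title[Decomposable symmetric edge polytopes]
{A short proof of the classification of Minkowski decomposable
symmetric edge polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higashitani and Mori proved that the symmetric edge polytope of a connected
graph on $n\ge3$ vertices is Minkowski decomposable exactly when the graph is
$K_n$, $K_{2,n-2}$ or $K_{1,1,n-2}$. We give a short proof from the
definitions, by computing an arbitrary Minkowski summand one coordinate at a
time. The proof uses no indecomposability criterion and no classification of
faces.
\end{abstract}

\maketitle

\section{Introduction}

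Let $G$ be a simple graph on $\{1,\dots,n\}$. An \emph{arc} $ij$ is an ordered
pair of adjacent vertices, with \emph{tail} $i$ and \emph{head} $j$, so each
edge gives two arcs. The \emph{symmetric edge polytope} of $G$ is
\[
  P=P_G^{\pm}=\conv A,\qquad
  A=\{e_i-e_j: ij\text{ is an arc of }G\}\subset\RR^n .
\]
The points of $A$ lie on a sphere, so all of them are vertices of $P$.
A polytope is \emph{homothetic} to $P$ if it equals $\lambda P+t$ with
$\lambda>0$ and $t\in\RR^n$. We call $P$ \emph{Minkowski decomposable} if
$P=Q+R$ for polytopes $Q$ and $R$, neither of which is homothetic to $P$.

\begin{theorem}[Higashitani--Mori \cite{HM}]\label{thm:main}
Let $G$ be a connected graph with $n\ge3$ vertices. Then $P_G^\pm$ is Minkowski
decomposable if and only if $G$ is isomorphic to $K_n$, $K_{2,n-2}$ or
$K_{1,1,n-2}$.
\end{theorem}

\subsection*{Previous work}
To our knowledge, the only earlier proof is the one in \cite{HM}. Its hard part
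is the ``only if'' direction, which rests on McMullen's criterion \cite{McM}: a
polytope is indecomposable if a strongly connected family of indecomposable
faces touches every facet. The authors first classify the triangular faces of
$P$, using the description of its edges \cite{CRV} and the negative-cycle
criterion for difference constraints. They then construct six explicit chains
of triangles, for four local configurations in $G$, and classify the graphs
that avoid these configurations. A description of the facets \cite{CDK} shows
that every facet is touched. Cycles and graphs with a cut vertex each need a
further argument.

Among related results, Alexander, Fradelizi, Garc\'{\i}a-Lirola and Zvavitch
\cite[\S3.2]{AFGZ} studied the more restrictive decompositions into Cartesian
products, where $K_{2,n-2}$ already appears. Higashitani, Padrol and Sanyal
\cite{HPS} settled the analogous problem for $0/1$-polytopes.

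\subsection*{What is new}
Our contribution is a self-contained proof of Theorem~\ref{thm:main} that needs
none of the tools above. The new observation is the following. If no two
vertices of $G$ together meet all its edges, then every summand of $P$ can be
translated so that its vertex corresponding to $e_i-e_j$ has the form
\[
  \alpha_ie_i-\beta_je_j
\]
for every arc $ij$. If $G$ is not complete, a single edge of $P$ then forces
all the $\alpha_i$ and $\beta_j$ to be equal. We run this argument for graphs
without leaves; with a leaf, $P$ is a bipyramid and a few lines suffice. The
proof also explains the list of exceptions: a graph without leaves in which two
vertices meet all edges is $K_{2,n-2}$ or $K_{1,1,n-2}$.

Studying a summand through the induced map on vertices is a classical idea; see
Shephard \cite{She} and Kallay \cite{Kal}, and \cite{PY,PP} for later
developments. Lemma~\ref{lem} is standard, and the decompositions in
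Section~\ref{sec:if} are those of \cite{HM} up to translation. We prove both,
so no cited result is used below.

\section{Vertices of a summand}

Suppose that $P=Q+R$. For each $v\in A$, fix a point $q(v)\in Q$ with
$v-q(v)\in R$. For a linear functional $f$, let $A_f$ be the set of points of
$A$ at which $f$ is largest.

\begin{lemma}\label{lem}
Let $f$ be a linear functional and let $v,w\in A_f$.
\begin{enumerate}
\item[(a)] The point $q(v)$ maximizes $f$ on $Q$. Consequently $Q=\conv q(A)$.
\item[(b)] If a linear functional $g$ is constant on $A_f$, then
$g(q(v))=g(q(w))$.
\item[(c)] If $A_f=\{v,w\}$, then $q(v)-q(w)$ is a scalar multiple of $v-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\in Q$, then $x+v-q(v)\in P$, so $f(x)\le f(q(v))$. Thus every linear
functional has the same maximum on $Q$ as on $\conv q(A)$, and these polytopes
are equal.

(b) For small $\varepsilon>0$ we have $A_{f+\varepsilon g}=A_f$. By (a), each
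of $f$ and $f+\varepsilon g$ takes the same value at $q(v)$ as at $q(w)$. Hence
so does $g$.

(c) By (b), every linear functional vanishing at $v-w$ vanishes at $q(v)-q(w)$.
\end{proof}

\section{Proof of the ``only if'' direction}

Let $G$ be connected and not one of the graphs in Theorem~\ref{thm:main}. Then
$n\ge4$, since the connected graphs on three vertices are $K_3$ and $K_{2,1}$.
Let $P=Q+R$. We shall find $\lambda\in\RR$ and $t\in\RR^n$ such that
\begin{equation}\label{eq:goal}
  q(v)=\lambda v+t\qquad\text{for all }v\in A.
\end{equation}
This suffices. Indeed, Lemma~\ref{lem}(a) and $P=-P$ then give
$Q=|\lambda|P+t$, so either $Q$ is homothetic to $P$, or $Q$ is a point and $R$
is a translate of $P$.

\subsection*{Case 1: every vertex of $G$ has degree at least $2$}
Write $q_{ij}=q(e_i-e_j)$.

\medskip\noindent
\textbf{Step 1.} \emph{For each vertex $m$, the $m$-th coordinate of $q_{ij}$
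has the same value $t_m$ for all arcs $ij$ of $G-m$.}

\smallskip
For arcs of $G-m$, write $ij\sim kl$ if $q_{ij}$ and $q_{kl}$ have the same
$m$-th coordinate. Then
\begin{equation}\label{eq:move}
  ij\sim kl\qquad\text{whenever }\{i,k\}\cap\{j,l\}=\emptyset .
\end{equation}
To see this, let $f$ have coefficient $1$ on the set $\{i,k\}$, coefficient
$-1$ on the set $\{j,l\}$, and $0$ elsewhere. The points of $A_f$ correspond to
the arcs from $\{i,k\}$ to $\{j,l\}$. These arcs include $ij$ and $kl$, and all
of them avoid $m$. So Lemma~\ref{lem}(b) applies with $g=x_m$.

Given an arc $kl$ and an edge of $G-m$, we can orient the edge so that its head
is not $k$ and its tail is not $l$. By \eqref{eq:move}, the resulting arc is
equivalent to $kl$. It is therefore enough to find one edge of $G-m$ whose two
orientations are equivalent.

No vertex $m'$ of $G-m$ meets all edges of $G-m$. Otherwise each of the other
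$n-2$ vertices of $G$, having degree at least $2$, would have exactly the
neighbours $m$ and $m'$, and $G$ would be $K_{2,n-2}$ or $K_{1,1,n-2}$. Since
pairwise intersecting edges form a star or a triangle, $G-m$ contains two
disjoint edges $\{i,j\},\{k,l\}$ or a triangle $\{i,j,k\}$. Then
\eqref{eq:move} gives, respectively,
\[
  ij\sim kl\sim ji\qquad\text{or}\qquad ij\sim ik\sim jk\sim ji .
\]

\medskip\noindent
\textbf{Step 2.} \emph{After a translation of $Q$, there are numbers
$\alpha_i$, $\beta_j$ and $s$ such that}
\begin{equation}\label{eq:form}
  q_{ij}=\alpha_ie_i-\beta_je_j\quad\text{and}\quad\alpha_i-\beta_j=s
  \qquad\text{for every arc }ij.
\end{equation}

Put $t=(t_1,\dots,t_n)$ and replace $Q,R,q$ by $Q-t,\ R+t,\ q-t$. By Step 1,
all coordinates of $q_{ij}$ other than the $i$-th and the $j$-th are now zero.
Let $\alpha_i$, $\beta_j$ and $s$ be the maxima on $Q$ of $x_i$, $-x_j$ and
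$x_1+\dots+x_n$, respectively. The point $e_i-e_j$ maximizes all three
functionals on $A$, the last being zero on $A$. By Lemma~\ref{lem}(a), $q_{ij}$
maximizes all three on $Q$. This gives \eqref{eq:form}.

\medskip\noindent
\textbf{Step 3.} \emph{All the $\alpha_i$ and $\beta_j$ are equal.}

\smallskip
Since $G$ is connected and not complete, it has a path $a,b,c$ with $a$ and $c$
non-adjacent. Let $d\ne b$ be a neighbour of $c$. Then $a,b,c,d$ are distinct.
Put
\[
  f=-3x_a+x_b+3x_c-x_d .
\]
The only ordered pairs $(i,j)$ with $f(e_i-e_j)\ge4$ are $(c,a)$, $(b,a)$ and
$(c,d)$, with values $6$, $4$ and $4$. The first is not an arc, so
$A_f=\{e_b-e_a,\ e_c-e_d\}$. By Lemma~\ref{lem}(c), there is a $\lambda$ with
\[
  \alpha_be_b-\beta_ae_a-\alpha_ce_c+\beta_de_d=\lambda(e_b-e_a-e_c+e_d).
\]
Hence $\alpha_b=\alpha_c=\beta_a=\lambda$, and $s=\alpha_b-\beta_a=0$.

Now \eqref{eq:form} gives $\alpha_i=\beta_j=\alpha_k$ for every walk $i,j,k$ in
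$G$. Since $b$ and $c$ are adjacent, every vertex can be reached from one of
them by a walk of even length. So all the $\alpha_i$, and therefore all the
$\beta_j$, equal $\lambda$. Undoing the translation gives \eqref{eq:goal}.

\subsection*{Case 2: some vertex $z$ of $G$ has a single neighbour $y$}
Put $v=e_z-e_y$ and $W=A\setminus\{\pm v\}$. The coordinate $x_z$ vanishes on
$W$. Let $w=e_i-e_j\in W$. For every $\tau$, the maximum of
$f=x_i-x_j+\tau x_z$ on $W$ is $2$, and it is attained only at $w$. Choosing
$\tau$ so that $f(v)=2$ gives $A_f=\{v,w\}$, and choosing it so that $f(v)=-2$
gives $A_f=\{-v,w\}$. By Lemma~\ref{lem}(c), there are scalars
$\lambda_w,\mu_w$ with
\begin{equation}\label{eq:leaf}
  q(v)-q(w)=\lambda_w(v-w),\qquad q(-v)-q(w)=\mu_w(-v-w).
\end{equation}
Subtracting, we get
\[
  q(v)-q(-v)=(\lambda_w+\mu_w)\,v+(\mu_w-\lambda_w)\,w .
\]
The $z$-th coordinate shows that $\lambda_w+\mu_w$ does not depend on $w$; call
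it $2\lambda$. So the vector $(\mu_w-\lambda_w)w$ does not depend on $w$
either. Since $G-z$ has at least $n-2\ge2$ edges, $W$ contains two linearly
independent points, and this vector must be zero. Thus
$\lambda_w=\mu_w=\lambda$ for all $w\in W$, and \eqref{eq:leaf} says that
$q(x)-\lambda x$ is the same for all $x\in A$. This is \eqref{eq:goal}. \qed

\section{Proof of the ``if'' direction}\label{sec:if}

Label $K_{2,n-2}$ and $K_{1,1,n-2}$ so that the last part is $\{3,\dots,n\}$.
Put $u=\frac12(e_1-e_2)$, and $w_i=e_i-\frac12(e_1+e_2)$ for $3\le i\le n$.
Then $w_i-u=e_i-e_1$ and $w_i+u=e_i-e_2$. Using $\conv X+\conv Y=\conv(X+Y)$
and $0\in P$, we obtain
\begin{align*}
  P^\pm_{K_n}&=\conv\{e_1,\dots,e_n\}+\conv\{-e_1,\dots,-e_n\},\\
  P^\pm_{K_{2,n-2}}&=\conv\{\pm u\}+\conv\{\pm w_3,\dots,\pm w_n\},\\
  P^\pm_{K_{1,1,n-2}}&=\conv\{\pm u\}+\conv\{\pm u,\pm w_3,\dots,\pm w_n\}.
\end{align*}
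The polytopes on the left have $n(n-1)$, $4n-8$ and $4n-6$ vertices. Their
summands have at most $n$, $2n-4$ and $2n-2$ vertices, respectively. For
$n\ge3$ these numbers are strictly smaller, so no summand is homothetic to the
sum. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
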